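\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Rank-Crank type PDE's in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bringmann and Zwegers showed that the heat operator turns the Lerch sum with real characteristics into an explicit theta quotient. We extend their equation to Appell functions of any positive definite rational lattice, with any number of denominators. We find all differential operators with coefficients depending on $\tau$ that lower the depth, compute the right hand side, and show that the depth never drops by more than one. With more general operators we obtain, in every depth, equations that involve no further Appell functions. Finally, we determine which infinite products occur as right hand sides for the Appell functions of level $l$.
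\end{abstract}
\maketitle

\section{Introduction and statement of results}
Dyson's \textit{rank} and the Andrews-Garvan \textit{crank} are the partition statistics that explain Ramanujan's congruences for the partition function. After division by $1-z$, their generating functions are
\[
R^*(z;q):=\frac1{(q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-zq^n},\qquad
C^*(z;q):=\frac{(q)_\infty}{(z)_\infty(q/z)_\infty}.
\]
Here $(a)_\infty:=\prod_{j\ge0}(1-aq^j)$. Throughout, $\tau$ lies in the upper half plane, $\e(x):=e^{2\pi ix}$ and $q^x:=\e(x\tau)$. Writing $\delta_z:=z\partial_z$ and $\delta_q:=q\partial_q$, Atkin and Garvan found the following relation.

\begin{theorem}[see \cite{AG}]\label{AGthm}
We have
\[
\left(3\delta_q+\tfrac12\delta_z+\tfrac12\delta_z^2\right)R^*(z;q)=z(q)_\infty^2\,C^*(z;q)^3.
\]
\end{theorem}

Bringmann and Zwegers \cite{BZ} explained this equation, and its analogues for overpartitions \cite{BLO}, by means of non-holomorphic Jacobi forms. Their main theorem evaluates the heat operator on the Lerch sum $\mu(u,\alpha\tau+\beta)$ of \cite{Zw1}, for real $\alpha$ and $\beta$. Zwegers \cite{Zw2} then found equations of higher order for the Appell functions of odd level. These were derived from Lambert series identities by Chan, Dixit, and Garvan \cite{CDG}, and were recently applied to $k$-ranks by Jin and Jo \cite{JJ}. Further families come from the decomposition of Jacobi forms of negative index, due to Bringmann, Creutzig, and Rolen \cite{BCR} and Bringmann, Rolen, and Zwegers \cite{BRZ}.

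All of these equations concern sums over $\Z$, which have depth one. Sums over lattices with one denominator were studied in \cite{Zw3}. Sums with several denominators arise from sheaves on the projective plane \cite{Ma,BMR}, and Chattopadhyaya and Manschot \cite{CM} determined their completions, which involve iterated integrals. Our aim is to find the Rank-Crank type PDE's for these functions of higher depth.

We start with the lattice $\Z^r$, with standard basis $\varepsilon_1,\dots,\varepsilon_r$. Scalar products are extended bilinearly, $x^2:=x\cdot x$, and $|x|:=x_1+\dots+x_r$. Let
\[
\vartheta(u)=\vartheta(u;\tau):=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}\,\e\left(\nu\left(u+\tfrac12\right)\right).
\]
For nonzero, pairwise non-proportional vectors $d_j=(d_{j1},\dots,d_{jr})\in\Z^r$, $1\le j\le s$, define the \textit{multiple Lerch sum}
\begin{equation}\label{mudef}
\mu(u,v):=\frac{e^{\pi i|u|}}{\vartheta(v_1)\cdots\vartheta(v_r)}\sum_{n\in\Z^r}\frac{(-1)^{|n|}q^{(n^2+|n|)/2}\,\e(n\cdot v)}{\prod_{j=1}^s\bigl(1-\e(d_j\cdot(u+n\tau))\bigr)}.
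\end{equation}
Let $\mu_{j,h}$ be obtained from \eqref{mudef} by omitting the $j$-th factor of the denominator and summing only over the $n$ with $d_j\cdot n=h$. Let $\wp$ be the Weierstrass function of $\Z\tau+\Z$, let $\Delta_u$ be the Laplacian in $u$, and define the \textit{heat operator}
\[
H:=4\pi i\frac{\partial}{\partial\tau}+\Delta_u.
\]

\begin{theorem}\label{Lerchthm}
Let $\alpha,\beta\in\R^r$ with $(\alpha_p,\beta_p)\notin\Z^2$ for all $p$. Put $v:=\alpha\tau+\beta$ and
\[
Z_p:=\frac{\vartheta'(v_p)}{\vartheta(v_p)}+2\pi i\alpha_p,\qquad
\Psi_p(t):=\wp'(t)+\wp'(v_p)-2Z_p\bigl(\wp(t)-\wp(v_p)\bigr).
\]
Then
\begin{multline*}
H\left\{\e(\alpha\cdot u)q^{-\alpha^2/2}\mu(u,\alpha\tau+\beta)\right\}\\
=-\frac{\e(\alpha\cdot u)q^{-\alpha^2/2}}{2\pi i}\sum_{\substack{j,p\\ d_{jp}\ne0}}\frac1{d_{jp}}\sum_{h,k\bmod d_{jp}}\Psi_p(t)\,\mu_{j,h}(u+t\varepsilon_p,v+t\varepsilon_p),
\end{multline*}
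where $t$ stands for $(k-h\tau-d_j\cdot u)/d_{jp}$.
\end{theorem}

\begin{remark}
For $r=s=d_1=1$ the right hand side is
\[
\e(\alpha u)q^{-\alpha^2/2}\frac{\Psi_1(-u)}{2\pi i\,\vartheta(u-v)}.
\]
This is \cite[Theorem 1.2]{BZ}, written in terms of $\wp$.
\end{remark}

We turn to arbitrary lattices. Let $L$ be a full lattice with $L\cdot L\subset\Q$ in a Euclidean space $V$, let $V_\Q:=\Q L$, and let $X\subset V$ be a coset of $L$. A \textit{$k$-fold fraction} is a function
\begin{equation}\label{fraction}
g(x)=\frac{\e(\alpha\cdot x)}{\prod_{j=1}^s\bigl(1-c_j\e(d_j\cdot x)\bigr)},
\end{equation}
where $\alpha\in V$, the $c_j$ lie on the unit circle, and the vectors $d_j\in V_\Q\setminus\{0\}$ span a space $W$ of dimension $k$. The $d_j$ may be dependent or repeated. The associated \textit{$k$-fold Appell sum} is
\[
S_X[g](x,v):=\sum_{n\in X}q^{n^2/2}\,\e(n\cdot v)\,g(x+n\tau)\qquad(x,v\in V_\C).
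\]
Since the sets $d_j\cdot X$ are discrete, this is a meromorphic function, and it may be differentiated termwise. We extend $S_X$ linearly in $g$.

Now fix an $m$-fold fraction $f$ with $m\ge1$, all $c_j=1$, and $\alpha\in W$. For $\beta\in V$ we study
\[
A(u)=A(u;\tau):=S_X[f](u,\beta)\qquad(u\in W_\C).
\]
To $A$ we attach the \textit{theta constants}
\[
\theta_\gamma(\tau):=\sum_{n\in X}q^{(n+\gamma)^2/2}\,\e(n\cdot\beta)\qquad(\gamma\in\alpha+\Z d_1+\dots+\Z d_s).
\]
Up to a constant factor, $\theta_\gamma$ depends only on $\gamma$ modulo $L$, so these functions span a space of finite dimension $\rho$. Choose a basis $\phi_1,\dots,\phi_\rho$, write $\mathsf d:=4\pi i\,d/d\tau$, and set
\[
\cP:=\det\begin{pmatrix}\phi_1&\cdots&\phi_\rho&1\\ \mathsf d\phi_1&\cdots&\mathsf d\phi_\rho&H\\ \vdots&&\vdots&\vdots\\ \mathsf d^\rho\phi_1&\cdots&\mathsf d^\rho\phi_\rho&H^\rho\end{pmatrix},
\]
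with the powers of $H$ written to the right of their cofactors.

We measure depth directly in terms of Appell sums. Fix $\tau$ and put $W_\Q:=W\cap V_\Q$. A meromorphic function $\varphi$ on $W_\C$ is an \textit{elliptic form} if
\[
\varphi(u+\lambda)=c_\lambda\varphi(u),\qquad\varphi(u+\lambda\tau)=c'_\lambda\,\e(\nu_\lambda\cdot u)\varphi(u)
\]
for all $\lambda$ in some full lattice in $W_\Q$, with $c_\lambda,c_\lambda'\in\C^*$ and $\nu_\lambda\in W_\Q$. Exponentials and meromorphic Jacobi forms of any index are examples. Let $\cD_{-1}:=0$, and let $\cD_k$ be the span of the functions $\varphi(u)B(x(u),v(u))$, where
\begin{itemize}
\item $\varphi$ is a product of partial derivatives of elliptic forms,
\item $B(x,v)$ is a partial derivative of an at most $k$-fold Appell sum, on any lattice,
\item $x(u)$ and $v(u)$ are affine with rational linear parts, and no denominator vanishes identically.
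\end{itemize}
Derivatives of order zero are allowed. A function of $(u,\tau)$ has \textit{depth} $k$ if it lies in $\cD_k\setminus\cD_{k-1}$ for all $\tau$ outside a discrete set.

\begin{theorem}\label{mainthm}
Suppose that $\rho\ge1$. Let $D\neq0$ be a linear differential operator in $u$ and $\tau$ whose coefficients are meromorphic functions of $\tau$. If $D$ is a left multiple of $\cP$, then $DA$ has depth exactly $m-1$. Otherwise $DA$ has depth exactly $m$. The function $\cP A$ is given explicitly by \eqref{explicit}.
\end{theorem}

\begin{remark}
If all $d_j$ lie in $L$, as in \cite{CM}, and $\theta_\alpha\ne0$, then $\rho=1$ and $\cP A=\theta_\alpha^2H(A/\theta_\alpha)$. The equation then has order two, whatever the depth. If $\rho=0$, as for the crank, then $\cP=1$ and \eqref{explicit} shows that $A$ itself lies in $\cD_{m-1}$.
\end{remark}

In particular, if $m\ge2$ and $\rho\geq1$, no such $D$ turns $A$ into a Jacobi form. There are two ways to remove the Appell sums from the right hand side nevertheless. We may let the coefficients depend on $u$, or we may differentiate in the second variable of
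\[
\cA(u,w):=S_X[f](u+w,\beta+w).
\]
The latter generalizes the heat operator, because $HA=\Delta_w\cA|_{w=0}$ (see Lemma \ref{heatlemma}).

\begin{theorem}\label{closedthm}\leavevmode
\begin{enumerate}
\item The function $A$ is annihilated by a nonzero linear differential operator in $u$ and $\tau$ whose coefficients are polynomials in exponentials $\e(\kappa\cdot u+a\tau)$ and theta derivatives $\vartheta^{(j)}(\nu\cdot u+a\tau+b;l\tau)$. Here $\kappa\in W$, $\nu\in W_\Q$, $a,b\in\R$, and $l\in\Q_{>0}$.
\item If the $d_j$ are linearly independent and $A\ne0$, then there is an even polynomial $Q$ on $W$, with coefficients meromorphic in $\tau$, such that $Q(\partial_w)\cA|_{w=0}$ is a nonzero elliptic form.
\end{enumerate}
\end{theorem}

These operators come from dimension counts, and we do not determine their least orders.

The right hand side of Theorem \ref{AGthm} is not only a Jacobi form but an infinite product. Our last result decides when this happens for the Appell functions of level $l\ge1$,
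\[
A_l^{\alpha,\beta}(u):=\e\left(\left(\alpha+\tfrac l2\right)u\right)\sum_{n\in\Z}\frac{(-1)^{ln}q^{ln(n+1)/2}\,\e(n(\alpha\tau+\beta))}{1-\e(u)q^n}\qquad(\alpha,\beta\in\R),
\]
whose heat operator is $H_l:=4\pi il\,\partial_\tau+\partial_u^2$. By a \textit{theta product} we mean a finite product $c(\tau)\e(\kappa u)\prod_j\vartheta(u+a_j\tau+b_j)^{\pm1}$ with $c\ne0$ meromorphic and $\kappa,a_j,b_j\in\R$.

\begin{theorem}\label{productthm}
A theta product equals $PA_l^{\alpha,\beta}$ for some polynomial $P$ in $H_l$, with coefficients meromorphic in $\tau$, if and only if it has the form
\begin{equation}\label{product}
\frac{c(\tau)}{\vartheta(u)^{M+l}}\prod_{j=1}^M\e(a_ju)\,\vartheta(u+a_j\tau+b_j),
\end{equation}
where $M+l$ is odd and the $(a_j,b_j)$ form a multiset of nonzero points of $\R^2/\Z^2$ which is invariant under negation and has sum $(\alpha,\beta)$. Such products exist if and only if $2\alpha,2\beta\in\Z$.
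\end{theorem}

The ``if'' part is an instance of the decompositions in \cite{BCR,BRZ}; the point is the converse. It shows, for example, that the right hand side of \cite[Theorem 1.2]{BZ} can be a theta product only for half-integral characteristics.

The proofs start by trading $H$ for the Laplacian in $w$. In one variable this device goes back to \cite{AG,CDG}, and the Wronskian of the theta constants is used in \cite{Zw2}. As a function of $w$, the Appell sum transforms like a theta function. We interpolate it one variable at a time, following the evaluation of $\mu(u+t,v+t)-\mu(u,v)$ in \cite{Zw1}, and the error consists of residues, which have smaller depth. The lower bounds build on Polishchuk's description \cite{Po} of the Appell function by a non-split extension and on the slopes of $q$-difference modules (see \cite{Sa}). We prove all that we need of this.

Section \ref{Lerchsec} contains the proof of Theorem \ref{Lerchthm}, and Section \ref{mainsec} that of Theorem \ref{mainthm}. Section \ref{examples} gives examples. Theorems \ref{closedthm} and \ref{productthm} are proved in Sections \ref{closedsec} and \ref{productsec}.

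\section{Proof of Theorem \ref{Lerchthm}}\label{Lerchsec}
We begin with two properties of Appell sums. For $\lambda\in L$ put
\[
(U_\lambda F)(u):=q^{-\lambda^2/2}\,\e(\lambda\cdot(u-\beta))\,F(u-\lambda\tau).
\]

\begin{lemma}\label{heatlemma}
For a fraction $g$, the function $G(u,w):=S_X[g](u+w,\beta+w)$ on $V_\C\times V_\C$ satisfies
\begin{enumerate}
\item $H^kG=\Delta_w^kG$ for all $k\ge0$,
\item $U_\lambda G=S_X[\e(\lambda\cdot x)g](u+w,\beta+w)$ for all $\lambda\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the $n$-th term, both $H$ and $\Delta_w$ replace $g$ by $\Delta g+4\pi i\,n\cdot\nabla g-4\pi^2n^2g$. Since $H$ and $\Delta_w$ commute, (1) follows. For (2), replace $n$ by $n+\lambda$.
\end{proof}

The fraction $f$ depends only on the projection of $x$ to $W_\C$. For $g=f$ we may therefore restrict $u$ to $W_\C$, taking $\lambda\in L\cap W$ in (2).

\begin{proof}[Proof of Theorem \ref{Lerchthm}]
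Let $\omega:=(\frac12,\dots,\frac12)$ and $g(x):=\e((\alpha+\omega)\cdot x)/\prod_j(1-\e(d_j\cdot x))$. From \eqref{mudef} we find
\[
S_{\Z^r}[g](u+w,\beta+\omega+w)=\Theta(w)M(w),
\]
where
\begin{align*}
\Theta(w)&:=\e(\alpha\cdot w)q^{\alpha^2/2}\prod_p\vartheta(v_p+w_p),\\
M(w)&:=\e(\alpha\cdot u)q^{-\alpha^2/2}\mu(u+w,v+w).
\end{align*}
The function $\Theta$ is a series in the terms $q^{\nu^2/2}\e(\nu\cdot w)$ with constant coefficients, so $4\pi i\,\partial_\tau\Theta=\Delta_w\Theta$. Also $\partial_{w_p}\log\Theta(0)=Z_p$. Hence Lemma \ref{heatlemma} gives
\begin{equation}\label{HM}
\begin{split}
H\{M(0)\}&=\frac{\Delta_w(\Theta M)-M\Delta_w\Theta}{\Theta}\bigg|_{w=0}\\
&=\e(\alpha\cdot u)q^{-\alpha^2/2}\sum_{p=1}^r\bigl(F_p''(0)+2Z_pF_p'(0)\bigr),
\end{split}
\end{equation}
where $F_p(t):=\mu(u+t\varepsilon_p,v+t\varepsilon_p)$.

We have $\vartheta(t+1)=-\vartheta(t)$ and $\vartheta(t+\tau)=-q^{-1/2}\e(-t)\vartheta(t)$. Shifting $n_p$ by one, we see that $F_p$ is elliptic for $\Z\tau+\Z$. For generic $u$, its poles are at most simple. They lie at $-v_p$ and at the points $t=(k-h\tau-d_j\cdot u)/d_{jp}$ of the theorem, and all these points are distinct and nonzero modulo $\Z\tau+\Z$. At such a $t$ only the terms with $d_j\cdot n=h$ are singular, and the residue is
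\[
-\frac{\mu_{j,h}(u+t\varepsilon_p,v+t\varepsilon_p)}{2\pi i\,d_{jp}}.
\]
Now consider $\Psi_pF_p$. It is regular at $-v_p$, because $\Psi_p(-v_p)=0$. Since $\Psi_p(t)=-2t^{-3}-2Z_pt^{-2}+O(1)$, its residue at $0$ is $-F_p''(0)-2Z_pF_p'(0)$. The residues of an elliptic function add up to zero, and inserting this in \eqref{HM} gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainsec}
\subsection{Lowering the depth}
Let $g$ be any $k$-fold fraction \eqref{fraction} with $k\ge1$.

\begin{lemma}\label{polelemma}
Let $b\in V_\Q$. For generic $x$, each pole of $t\mapsto S_X[g](x+tb,v+tb)$ has the form
\[
t_0=\frac{\kappa-h\tau-d\cdot x}{d\cdot b},
\]
where $h,\kappa$ are real constants and $d$ is one of the $d_j$. Let $x',v'$ be the projections of $x+t_0b$, $v+t_0b$ to $d^\perp$. The coefficients of the principal part at $t_0$ are finite sums of exponentials times functions $B(x',v')$, where $B$ is a derivative of a $(k-1)$-fold Appell sum whose vectors span $W\cap d^\perp$.
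\end{lemma}
\begin{proof}
A denominator can vanish only if $d_j\cdot(x+tb+n\tau)$ is real. This gives the form of $t_0$. For generic $x$, only denominators with $d_j$ proportional to $d$ vanish at $t_0$, and only in terms with $d\cdot n=h$. Write these $n$ as $n'+hd/d^2$, so that $n'$ runs through a coset $X_h$ of $L\cap d^\perp$. Then
\[
x+t_0b+n\tau=x'+n'\tau+\kappa d/d^2.
\]
Expand in powers of $t-t_0$. The denominators with $d_j$ proportional to $d$ contribute constants, and the factor $\e((t-t_0)n\cdot b)$ contributes polynomials in $n'$. The rest of $g$ contributes fractions in $x'+n'\tau$, whose vectors are the nonzero projections of the $d_j$, with repetitions.
\end{proof}

Choose an orthogonal basis $e_1,\dots,e_r$ of $V$ inside $L$. Put $l_p:=e_p^2$ and $L_0:=\bigoplus\Z e_p$, and use the coordinates $w_p:=e_p\cdot w$. Choose $N\ge1$ with $Nd_j\in L_0$ for all $j$, and let $\cC$ be a set of representatives of $\alpha+\sum\Z d_j$ modulo $L_0$. Applying $(1-Y)^{-1}=(1+Y+\dots+Y^{N-1})/(1-Y^N)$ to each denominator, we write
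\begin{equation}\label{split}
g=\sum_{\gamma\in\cC}g_\gamma,
\end{equation}
where $g_\gamma$ has the denominators $1-c_j^N\e(Nd_j\cdot x)$ and its numerator collects the terms with exponent in $\gamma+L_0$. Suppressing $x$ and $v$ in the notation, set
\begin{align*}
G_\gamma(w)&:=S_{L_0}[g_\gamma](x+w,v+w),\\
\Theta_{X,\gamma}(w)&:=\sum_{n\in X}q^{(n+\gamma)^2/2}\,\e\bigl(n\cdot v+(n+\gamma)\cdot w\bigr).
\end{align*}
For $X=L_0$ the second sum factors as $\prod_p\Theta_{\gamma,p}(w_p)$, and $\Theta_{\gamma,p}(t)$ is an exponential times a translate of $\vartheta_p(t):=\vartheta(t;l_p\tau)$. Choose $y\in V$ with $\Theta_{L_0,\gamma}(y)\ne0$ for all $\gamma$, and define
\begin{align*}
K_{\gamma,p}(t)&:=\frac{\vartheta_p'(0)\,\vartheta_p(w_p-y_p)\,\Theta_{\gamma,p}(w_p+y_p-t)}{\vartheta_p(w_p-t)\,\vartheta_p(t-y_p)\,\Theta_{\gamma,p}(y_p)},\\
G_{\gamma,p}(t)&:=G_\gamma(y_1,\dots,y_{p-1},t,w_{p+1},\dots,w_r),\\
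E_\gamma(w)&:=\sum_{p=1}^r\ \prod_{j<p}\frac{\Theta_{\gamma,j}(w_j)}{\Theta_{\gamma,j}(y_j)}\ \sum_{t_0}\Res_{t=t_0}K_{\gamma,p}(t)G_{\gamma,p}(t),\\
E(w)&:=\sum_{\gamma\in\cC}\ \sum_{\xi\in X/L_0}q^{\xi^2/2}\,\e(\xi\cdot(v+w))\,E_\gamma(w+\xi\tau).
\end{align*}
Here $t_0$ runs through the finitely many poles of $G_{\gamma,p}$ modulo $\Z l_p\tau+\Z$.

\begin{proposition}\label{decomp}
We have
\begin{equation}\label{decompeq}
S_X[g](x+w,v+w)=\sum_{\gamma\in\cC}\Theta_{X,\gamma}(w)\frac{G_\gamma(y)}{\Theta_{L_0,\gamma}(y)}+E(w).
\end{equation}
\end{proposition}
\begin{proof}
Under $w_p\mapsto w_p+1$, both $G_\gamma$ and $\Theta_{L_0,\gamma}$ are multiplied by $\e(\gamma\cdot e_p/l_p)$. Under $w_p\mapsto w_p+l_p\tau$, both are multiplied by $q^{-l_p/2}\e(-e_p\cdot(v+w))$. Thus $G_{\gamma,p}/\Theta_{\gamma,p}$ is elliptic. So is $K_{\gamma,p}\Theta_{\gamma,p}$, by the transformation law of $\vartheta$. The residue theorem for $K_{\gamma,p}G_{\gamma,p}$ gives
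\[
G_{\gamma,p}(w_p)-\frac{\Theta_{\gamma,p}(w_p)}{\Theta_{\gamma,p}(y_p)}G_{\gamma,p}(y_p)=\sum_{t_0}\Res_{t=t_0}K_{\gamma,p}(t)G_{\gamma,p}(t).
\]
The sum defining $E_\gamma$ therefore telescopes:
\[
G_\gamma(w)=\Theta_{L_0,\gamma}(w)\frac{G_\gamma(y)}{\Theta_{L_0,\gamma}(y)}+E_\gamma(w).
\]
Replace $w$ by $w+\xi\tau$ and multiply by $q^{\xi^2/2}\e(\xi\cdot(v+w))$. In $G_\gamma(w)$ and in $\Theta_{L_0,\gamma}(w)$ this changes the range of summation from $L_0$ to $\xi+L_0$. It remains to sum over $\xi$ and $\gamma$.
\end{proof}

We record the shape of $E$. By Lemma \ref{polelemma}, it is a finite sum of terms $\varphi\,B(x',v')$, where $B$ is a derivative of a $(k-1)$-fold Appell sum and $x',v'$ are affine in $(x,v,w)$ with rational linear parts. The factor $\varphi$ is a product of exponentials and derivatives of $\vartheta$, divided by factors $\Theta_{\gamma,j}(y_j)$ and $\vartheta_p(c\,d_j\cdot x+\ell(w))$, with $c\in\Q^*$ and $\ell$ affine.

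Call an affine substitution $u\mapsto(x(u),v(u))$ with rational linear part \textit{admissible} for a fraction if the projection of $x(u)$ to the complex span of its vectors is surjective. Suppose that we make an admissible substitution for $g$ and fix $w$. Then each $d_j\cdot x(u)$ is non-constant. Moreover each $u\mapsto(x',v')$ is again admissible, since moving $x$ by a vector orthogonal to $d$ moves $x'$ by the same vector. So no denominator vanishes identically in $u$, and
\begin{equation}\label{Elower}
\text{every derivative of $E$ in $x$ and $w$, taken at $w=0$, lies in }\cD_{k-1}.
\end{equation}

Now take $g=f$, $x=u$ and $v=\beta$. Then $\Delta_w^k\Theta_{X,\gamma}(0)=\mathsf d^k\theta_\gamma$. With the abbreviation
\[
S[g](u):=S_{L_0}[g](u+y,\beta+y)\qquad(u\in W_\C),
\]
Lemma \ref{heatlemma} and Proposition \ref{decomp} give, for each fixed $\tau$,
\begin{equation}\label{Hk}
H^kA=\sum_{\gamma\in\cC}\frac{\mathsf d^k\theta_\gamma}{\Theta_{L_0,\gamma}(y)}\,S[f_\gamma]+\Delta_w^kE\big|_{w=0}.
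\end{equation}
If $\cP=\sum_kP_k(\tau)H^k$, then $\sum_kP_k\,\mathsf d^k\theta_\gamma=0$ for all $\gamma$. We obtain the Rank-Crank type PDE
\begin{equation}\label{explicit}
\cP A=\sum_{k=0}^\rho P_k(\tau)\,\Delta_w^kE\big|_{w=0}\ \in\ \cD_{m-1}.
\end{equation}

\subsection{Lower bounds for the depth}
In this subsection $\tau$ is fixed.

\begin{lemma}\label{finitelemma}
Let $g$ be a $k$-fold fraction, and let $\Lambda$ be a lattice of rank $k$ containing its vectors $d_j$. Modulo the span of the less than $k$-fold fractions whose denominators are among those of $g$, the functions $\e(\lambda\cdot x)g$ with $\lambda\in\Lambda$ span a finite-dimensional space.
\end{lemma}
\begin{proof}
For $k=0$ there is nothing to prove. Let $I$ be the ideal of $\C[\Lambda]$ generated by the products $\prod_{j\notin J}(1-c_j\e(d_j\cdot x))$, where $J$ runs through the index sets for which $\{d_j\}_{j\in J}$ has rank less than $k$. Then $Ig$ lies in the span in question. At a common zero of $I$ in the torus $\operatorname{Hom}(\Lambda,\C^*)$, the $d_j$ whose factors vanish must have rank $k$. So $I$ has finitely many zeros, and $\C[\Lambda]/I$ is finite-dimensional.
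\end{proof}

We enlarge $\cD_k$ to a space defined by difference equations. Let $\F$ be the field generated over $\C$ by the $\e(\nu\cdot u)$ with $\nu\in W_\Q$. For $\lambda,\nu\in W_\Q$ put
\[
(\sigma_{\lambda,\nu}F)(u):=\e(\nu\cdot u)F(u-\lambda\tau).
\]
A meromorphic function $F$ has \textit{$\lambda$-slope $\nu$} modulo a space $\cE$ if the $\sigma_{\lambda,\nu}^jF$, $j\ge0$, span a finite-dimensional $\C$-space modulo $\cE$. Let $\cE_{-1}:=0$. Let $\cE_k=\cE_k(W)$ be the $\F$-span of the functions which, for every $\lambda\in W_\Q$, have a $\lambda$-slope modulo $\cE_{k-1}$.

\begin{lemma}\label{Elemma}\leavevmode
\begin{enumerate}
\item The space $\cE_k$ is stable under translations and partial derivatives, and $\cE_{k-1}\subset\cE_k$.
\item Let $0\ne d\in W_\Q$ and $W':=W\cap d^\perp$, and write $u=u'+td/d^2$ with $u'\in W'_\C$. For $t_0\in\C$ and $F\in\cE_k(W)$, the Laurent coefficients of $F$ at $t=t_0$ lie in $\cE_k(W')$.
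\item We have $\cD_k\subset\cE_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three parts are proved by induction on $k$.

(1) Translations commute with $\sigma_{\lambda,\nu}$ up to a constant factor, and the commutator of a partial derivative with $\sigma_{\lambda,\nu}$ is a constant multiple of $\sigma_{\lambda,\nu}$. Both operations preserve $\F$. The inclusion holds because $\cE_{k-1}$ is stable under $\sigma_{\lambda,\nu}$.

(2) The Laurent coefficients of an element of $\F$ lie in the corresponding field for $W'$. So we may assume that $F$ is one of the generators of $\cE_k$. Let $\lambda\in W'_\Q$. Then $F$ lies in a finite-dimensional space which is stable under some $\sigma_{\lambda,\nu}$ modulo $\cE_{k-1}$. The Laurent coefficients of order at most $j$ of its elements span a finite-dimensional space. If $\nu'$ is the projection of $\nu$ to $W'$, then $\sigma_{\lambda,\nu'}$ differs from $\sigma_{\lambda,\nu}$ by an exponential in $t$. Hence this space of coefficients is stable under $\sigma_{\lambda,\nu'}$ modulo $\cE_{k-1}(W')$.

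(3) Since $\sigma_{\lambda,\nu}^j$ is a constant multiple of $\sigma_{j\lambda,j\nu}$, we may replace $\lambda$ by a positive integer multiple when looking for a slope. Derivatives of elliptic forms then have a slope modulo $0$, and slopes add under multiplication. So it is enough to find a slope modulo $\cD_{k-1}$ for
\[
B[Q,g]:=\sum_{n\in X}Q(n)\,q^{n^2/2}\,\e(n\cdot v(u))\,g(x(u)+n\tau).
\]
Here $Q$ is a polynomial, $g$ is a $k$-fold fraction, and $X$ is a coset of an arbitrary lattice. For a suitable multiple of $\lambda$, the shift $u\mapsto u-\lambda\tau$ sends $(x,v)$ to $(x-b\tau,\,v-(b+a'+a'')\tau)$. Here $b,a',a''$ are lattice vectors, $a'$ lies in the span of the vectors of $g$, and $a''$ is orthogonal to that span. Replace $n$ by $n+h$, where $h:=b+a''$. We find that the shift sends $B[Q,g]$ to a constant multiple of
\[
\e\bigl(h\cdot v(u)+a'\cdot x(u)\bigr)\,B\bigl[Q(\,\cdot+h),\ \e(-a'\cdot x)g\bigr].
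\]
Choose $\nu$ so that $\e(\nu\cdot u)$ cancels the first factor up to a constant. The translates of $Q$ span a finite-dimensional space, and Lemma \ref{finitelemma} finishes the proof.
\end{proof}

The next lemma is the source of all our lower bounds.

\begin{lemma}\label{simplelemma}
Let $\lambda_1,\dots,\lambda_k\in L_0\cap W$ be linearly independent, and let $\gamma\in W$ satisfy $\Theta_{L_0,\gamma}(y)\ne0$. Then $S[g]\notin\cE_{k-1}$ for
\[
g(x):=\frac{\e(\gamma\cdot x)}{\prod_{j=1}^k(1-\e(\lambda_j\cdot x))}.
\]
\end{lemma}
\begin{proof}
For $k=0$ we have $S[g]=q^{-\gamma^2/2}\Theta_{L_0,\gamma}(y)\,\e(\gamma\cdot u)\neq0$. We proceed by induction, and suppose that $k\ge1$ and $S[g]\in\cE_{k-1}$.

We may replace $\lambda_1$ by any positive multiple $a\lambda_1$. Indeed, take $\kappa\in W$ with $\kappa\cdot\lambda_1=1/a$ and $\kappa\cdot\lambda_j=0$ for $j\ge2$. The new fraction is $\frac1a\sum_{j=0}^{a-1}\e(-j\gamma\cdot\kappa)g(x+j\kappa)$, and $S$ commutes with translations. So we may assume that
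\[
\lambda:=\lambda_1=\lambda'+\lambda'',\qquad\lambda'\in\Z\lambda_2+\dots+\Z\lambda_k,\qquad 0\neq\lambda''\perp\lambda_2,\dots,\lambda_k.
\]

We work in the $\F$-space $\cG:=\cE_{k-1}/\cE_{k-2}$, on which $u\mapsto u-\lambda\tau$ acts semilinearly. Let $\cG^\nu$ be the $\F$-span of the elements of $\lambda$-slope $\nu$, so that $\cG=\sum_\nu\cG^\nu$. By a \textit{line of slope $\nu$} we mean an $\F$-line spanned by an eigenvector of $\sigma_{\lambda,\nu}$. Triangularizing $\sigma_{\lambda,\nu}$, we see that $\cG^\nu$ is a union of stable subspaces of finite $\F$-dimension whose composition factors are lines of slope $\nu$. A line has only one slope: if $h(u-\lambda\tau)=c\,\e(\nu\cdot u)h(u)$ with $h\in\F^*$, then comparing leading exponents in a lexicographic order gives $\nu=0$. The Jordan-H\"older theorem now shows that
\[
\cG=\bigoplus_\nu\cG^\nu.
\]

Let $g_1:=(1-\e(\lambda\cdot x))g$, and let $Y,G\in\cG$ be the classes of $S[g]$ and $S[g_1]$. By induction $G\ne0$, and Lemma \ref{heatlemma} gives $Y-U_\lambda Y=G$. Since $1-\e(\lambda'\cdot x)$ lies in the ideal generated by the denominators of $g_1$, we have $U_{\lambda'}G=G$. The shift $u\mapsto u-\lambda''\tau$ multiplies $S[g_1]$ by a constant. Hence
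\[
U_\lambda G=c\,\e(\lambda''\cdot u)\,G
\]
with $c\ne0$, and $G$ has slope $\lambda'$.

Let $Y'$ be the component of $Y$ in $\cG^{\lambda'}$. Then $Y'-U_\lambda Y'=G$. If $Y'\notin\F G$, then $(\F Y'+\F G)/\F G$ is a line of slope $\lambda\ne\lambda'$, which is impossible. So $Y'=hG$ with $h\in\F$, and
\[
h(u)-c\,\e(\lambda''\cdot u)\,h(u-\lambda\tau)=1.
\]
Restrict this to a generic line $u=u_0+t\lambda$. There $h$ is a rational function of $z=\e(t/N')$ for a suitable integer $N'\geq1$, and the equation reads
\[
h(z)-c'z^a\,h(q^{-1/N'}z)=1
\]
with $c'\neq0$ and an integer $a=N'(\lambda'')^2>0$. The poles of $h$ in $\C^*$ form a finite set which is invariant under multiplication by $q^{1/N'}$, so there are none. Thus $h$ is a nonzero Laurent polynomial. But then the left hand side has distinct lowest and highest terms, a contradiction.
\end{proof}

\begin{proposition}\label{criterion}
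Let $F=\sum_kQ_k(\partial_u)H^kA$ be a finite sum with polynomials $Q_k$, and put $Q_\gamma:=\sum_k(\mathsf d^k\theta_\gamma)(\tau)\,Q_k$. If all $Q_\gamma$ vanish, then $F\in\cD_{m-1}$. Otherwise $F\in\cD_m$ and $F\notin\cE_{m-1}$.
\end{proposition}
\begin{proof}
By \eqref{Elower} and \eqref{Hk},
\[
F\equiv\sum_{\gamma\in\cC}\frac{Q_\gamma(\partial_u)S[f_\gamma]}{\Theta_{L_0,\gamma}(y)}\pmod{\cD_{m-1}}.
\]
This gives both upper bounds. Suppose that $F\in\cE_{m-1}$. Translating $u$ by the projection to $W$ of a vector $\kappa$ in the dual lattice of $L_0$ multiplies the $\gamma$-th term by $\e(\gamma\cdot\kappa)$. These characters are distinct, so each term lies in $\cE_{m-1}$. It remains to show that $Q(\partial_u)S[f_\gamma]\notin\cE_{m-1}$ for every polynomial $Q\ne0$.

First let $Q=1$, and suppose that $S[f_\gamma]\in\cE_{m-1}$. Number the $d_j$ so that $d_1,\dots,d_m$ is a basis of $W$, and put $\Lambda:=\sum_{j\le m}\Z Nd_j$. By the construction of \eqref{split}, the numerator of $f_\gamma$ is a nonempty sum of exponentials with positive coefficients. Applying $\prod_{j>m}(1-U_{Nd_j})$ removes the denominators with $j>m$. Modulo $\cD_{m-1}$ we may then merge the terms whose exponents agree modulo $\Lambda$, and the coefficients stay positive. Translations by the dual of $\Lambda$ in $W$ separate the remaining terms. So each of them lies in $\cE_{m-1}$, contrary to Lemma \ref{simplelemma}.

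Now let $Y\ne0$ be the class of $S[f_\gamma]$ modulo $\cE_{m-1}$, and suppose that $Q(\partial_u)Y=0$ with $Q\neq0$. By Lemma \ref{finitelemma}, the $U_\lambda Y$ with $\lambda\in L_0\cap W$ span a finite-dimensional space. We have
\[
U_\lambda Q(\partial_u)=Q(\partial_u-2\pi i\lambda)U_\lambda,
\]
so a product of translates of $Q$ annihilates this space. The commuting invertible operators $U_\lambda$ have a common eigenvector $Y_0\neq0$ in it. The annihilator of $Y_0$ in $\C[\partial_u]$ is then a nonzero ideal which is stable under the shifts by $2\pi i\lambda$. Taking repeated differences, we find a nonzero constant in this ideal, which is absurd.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{mainthm}]
We can write $D=\sum_a\partial_u^aD_a(H)$ uniquely, where $a$ runs over multi-indices and the $D_a$ are polynomials with coefficients meromorphic in $\tau$. The coefficients of the polynomial $Q_\gamma$ in Proposition \ref{criterion} are the values of the functions $D_a(\mathsf d)\theta_\gamma$. Since $[H,c(\tau)]=\mathsf dc$, replacing $H$ by $\mathsf d$ respects composition. A nonzero ordinary differential operator of order less than $\rho$ cannot annihilate $\phi_1,\dots,\phi_\rho$. Division with remainder therefore shows that all $D_a(\mathsf d)\theta_\gamma$ vanish identically if and only if $D$ is a left multiple of $\cP$. In that case $DA\in\cD_{m-1}$, and otherwise $DA$ has depth $m$.

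It remains to prove that $DA\notin\cE_{m-2}$ outside a discrete set of $\tau$. Let $d:=d_1$, write $u=u'+td/d^2$ as in Lemma \ref{Elemma}, and write
\[
D=\sum_{a,b\geq0}D_{a,b}(\tau,\partial_{u'})\,\partial_t^a\partial_\tau^b.
\]
Let $k$ be the largest value of $a+b$ that occurs. Outside a discrete set of $\tau$, all coefficients are finite, some $D_{a,b}$ with $a+b=k$ is nonzero, and some $\theta_\gamma(\tau)\ne0$. Fix such a $\tau$.

Let $p$ be the number of $d_j$ proportional to $d$. For $h\in d\cdot X$ we have, as in Lemma \ref{polelemma},
\[
A=c_h\,q^{h^2/(2d^2)}A_h(u')\,(t+h\tau)^{-p}+O\left((t+h\tau)^{1-p}\right)
\]
with $c_h\in\C^*$. Here $A_h$ is defined like $A$, using the coset $X_h$ and the projections to $d^\perp$ of $\alpha$, $\beta$ and the remaining $d_j$. Hence the coefficient of $(t+h\tau)^{-p-k}$ in $DA$ is a nonzero multiple of
\begin{equation}\label{leading}
\Bigl(\sum_{a+b=k}h^bD_{a,b}(\tau,\partial_{u'})\Bigr)A_h.
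\end{equation}
The operator in brackets is nonzero for all but finitely many $h$.

Grouping the terms of $\theta_\gamma$ according to the value $h$ of $d\cdot n$ expresses $\theta_\gamma$ as a series of multiples of theta constants of the $A_h$. So some $A_h$ has a theta constant which is nonzero at $\tau$. Since $X_{h+Nd^2}=X_h$, this holds for infinitely many $h$, and we choose one for which the operator in \eqref{leading} is nonzero. If $m\ge2$, then \eqref{leading} is not in $\cE_{m-2}(W')$, by Proposition \ref{criterion} applied to $A_h$. If $m=1$, then $A_h$ equals its theta constant, so \eqref{leading} is nonzero. In both cases Lemma \ref{Elemma} (2) gives $DA\notin\cE_{m-2}$.
\end{proof}

\section{Examples}\label{examples}
\subsection{A rank function of depth two}
Let
\[
R^*(z_1,z_2;q):=\frac1{(q)_\infty^2}\sum_{n_1,n_2\in\Z}\frac{(-1)^{n_1+n_2}q^{n_1(3n_1+1)/2+n_2(3n_2+1)/2}}{(1-z_1q^{n_1})(1-z_1z_2q^{n_1+n_2})}.
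\]
Take $X=L=\sqrt3\,\Z^2$, $d_1=(1,0)/\sqrt3$, $d_2=(1,1)/\sqrt3$, $\alpha=\beta=d_2/2$, and $z_p=\e(u_p/\sqrt3)$. Then $A=(z_1z_2)^{1/2}(q)_\infty^2R^*(z_1,z_2;q)$. By the pentagonal number theorem the theta constants are $0$ and $\pm q^{1/12}(q)_\infty^2$. So $\rho=1$, and $A$ has depth two. If $T(z)$ denotes the right hand side of Theorem \ref{AGthm}, the PDE is
\begin{multline*}
\Bigl(3\delta_q+\frac12\sum_{p=1}^2\left(\delta_{z_p}+\delta_{z_p}^2\right)\Bigr)R^*(z_1,z_2;q)=T(z_1)R^*(z_2;q)\\
+\frac{T(z_1z_2)}{(q)_\infty}\sum_{n\in\Z}q^{3n^2}(z_1z_2)^{3n}\left(\frac1{1-z_1q^n}-\frac{z_2q^n}{1-z_2q^n}\right).
\end{multline*}
To obtain this form, note that the operator acts on each term as the sum of two copies of the operator in Theorem \ref{AGthm}, one for $(z_1,n_1)$ and one for $(z_2,n_2)$. In the second copy, that theorem evaluates the sum over $n_2$. In the first it evaluates the sum over $n_1$, once we use
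\[
\frac1{(1-x_1)(1-x_1x_2)}=\frac1{1-x_2}\left(\frac1{1-x_1}-\frac{x_2}{1-x_1x_2}\right).
\]
Finally, $T(zq^n)=(-1)^nz^{3n}q^{n(3n-1)/2}T(z)$.

\subsection{Simple roots of type $A$}
Take $d_j=\varepsilon_j-\varepsilon_{j+1}$ for $1\le j<r$ in \eqref{mudef}. Denominators of this shape occur in \cite{Ma}. With $t_j:=u_j-u_{j+1}$, the right hand side of Theorem \ref{Lerchthm} becomes
\begin{multline*}
\frac{\e(\alpha\cdot u)q^{-\alpha^2/2}}{2\pi i}\sum_{j=1}^{r-1}\Bigl\{\Psi_{j+1}(t_j)\,\mu_{j,0}(u+t_j\varepsilon_{j+1},v+t_j\varepsilon_{j+1})\\
-\Psi_j(-t_j)\,\mu_{j,0}(u-t_j\varepsilon_j,v-t_j\varepsilon_j)\Bigr\}.
\end{multline*}

\subsection{All positive roots of $E_8$}
Let $X=L=E_8$, let the $d_j$ be the $120$ positive roots, let $\alpha\in L$ be half their sum, and let $\beta=0$. The only theta constant is the Eisenstein series $E_4$. By Theorem \ref{mainthm}, the function
\[
\frac1{E_4(\tau)}\sum_{n\in E_8}\frac{q^{n^2/2}}{\prod_{j=1}^{120}\sin\left(\pi d_j\cdot(u+n\tau)\right)}
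\]
has depth $8$, and its image under $H$ has depth $7$.

\section{Proof of Theorem \ref{closedthm}}\label{closedsec}
\begin{proof}[Proof of (1)]
Let $\K$ be the field generated over $\C$ by the exponentials and theta derivatives in the statement. Let $g$ be a $k$-fold fraction on any lattice, and make an admissible substitution $(x(u),v(u))$ whose constant terms have the form $a\tau+b$ with real vectors $a,b$. We claim that the derivatives of $S_X[g]$ in $x$ and $v$ of order at most $n$ then span a $\K$-space of dimension $O(n^k)$.

For $k=0$ they all lie in $\K$, as we see by splitting $X$ into cosets of an orthogonal sublattice. For $k\ge1$, choose a real $y$ such that no $\Theta_{L_0,\gamma}(y)$ vanishes identically in $(u,\tau)$. Differentiate \eqref{decompeq} at most $n$ times in $x$ and $w$, put $w=0$, and substitute. The left hand sides span the derivatives in question. The first sum on the right gives $\K$-linear combinations of the $x$-derivatives of the $G_\gamma(y)$. Derivatives orthogonal to the vectors of $g$ act on $G_\gamma(y)$ by scalars, so these span a space of dimension $O(n^k)$. By the description of $E$ after Proposition \ref{decomp}, the term $E$ gives $\K$-linear combinations of derivatives of order $n+O(1)$ of finitely many fixed $(k-1)$-fold Appell sums, with admissible substitutions of the same kind. The claim follows by induction.

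By Lemma \ref{heatlemma} and the claim, the functions $\partial_u^aH^bA$ with $|a|+2b\le n$ lie in a $\K$-space of dimension $O(n^m)$. Their number grows like $n^{m+1}$, so they are linearly dependent for large $n$. Clearing denominators gives the operator.
\end{proof}

\begin{proof}[Proof of (2)]
Restrict $w$ to $W_\C$. By Lemma \ref{heatlemma}, $(1-U_{Nd_j})\cA$ is the Appell sum of $(1-\e(Nd_j\cdot x))f$, which is a sum of fractions without the $j$-th denominator. Choose $0\ne b_j\in L\cap W$ orthogonal to all $d_k$ with $k\neq j$, and write $w=tb_j+w'$ with $w'\perp b_j$. Split $X$ into cosets of $\Z b_j\oplus(L\cap b_j^\perp)$. This shows that $(1-U_{Nd_j})\cA$ is a finite sum of products $\psi(t)B(u,w')$, where $\psi$ is a unary theta series independent of $u$.

Let $Q$ be even of degree at most $n$, and write $Q(\partial_w)=\sum_aQ_{j,a}(\partial_t)\partial_{w'}^a$. We impose the conditions $(Q_{j,a}(\partial_t)\psi)(0)=0$ for all $j$, $a$ and $\psi$. These are $O(n^{m-1})$ linear equations over the meromorphic functions of $\tau$, while the number of unknowns grows like $n^m$. For large $n$ there is a solution $Q\ne0$. Then $F:=Q(\partial_w)\cA|_{w=0}$ is fixed by all $U_{Nd_j}$. Translations by the lattice in $W$ dual to $\sum\Z d_j$ multiply $F$ by constants. So $F$ is an elliptic form.

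To see that $F\ne0$, group the $n\in X$ according to their projection $h$ to $W$. This gives
\[
A=\sum_hc_h(\tau)f(u+h\tau),\qquad F=\sum_hc_h(\tau)\bigl(Q(\partial+2\pi ih)f\bigr)(u+h\tau),
\]
and some $c_h\ne0$. Expand $F$ near $u=-h\tau$ in the coordinates $s_j:=d_j\cdot(u+h\tau)$. Only the $h$-th term contributes monomials in which all exponents are negative. If $Q^*$ is the leading form of $Q$, those of lowest degree add up to $c_h\,Q^*(\partial)\prod_j(-2\pi is_j)^{-1}$, which is nonzero.
\end{proof}

\section{Proof of Theorem \ref{productthm}}\label{productsec}
Write $z=\e(u)$ and $\vartheta_{a,b}(u):=\e(au)\vartheta(u+a\tau+b)$. Up to a factor independent of $u$, this function depends only on $(a,b)$ modulo $\Z^2$, and $\vartheta_{-a,-b}(u)=-\vartheta_{a,b}(-u)$. We first show that a short product of such functions cannot be almost even without being even.

\begin{lemma}\label{evenlemma}
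Let $G=\prod_{j=1}^M\vartheta_{a_j,b_j}$ with $(a_j,b_j)\in\R^2\setminus\Z^2$ and $M\le2k$. If $G(u)/G(-u)=1+O(u^{2k+1})$ for all $\tau$, then the multiset of the $(a_j,b_j)$ modulo $\Z^2$ is invariant under negation.
\end{lemma}
\begin{proof}
Points of order two and pairs of opposite points do not contribute to $G(u)/G(-u)$. Remove them, and suppose that some points remain. By the triple product formula, $\log(G(u)/G(-u))$ is, for small $u$, the sum of a function independent of $\tau$ and
\[
-\sum_{\nu>0}\sum_{n\ge1}c(\nu,n)\,\frac{z^n-z^{-n}}n\,q^{\nu n},\qquad
c(\nu,n):=\sum_{a_j\equiv\nu}\e(nb_j)-\sum_{a_j\equiv-\nu}\e(-nb_j).
\]
The congruences are modulo $1$. By the linear independence of characters, not all $c(\nu,n)$ vanish. Let $x$ be the least value of $\nu n$ with $c(\nu,n)\ne0$. The coefficient of $q^x$ is $O(u^{2k+1})$, so
\[
\sum_nc(x/n,n)\,n^{2j}=0\qquad(0\le j<k).
\]
By Vandermonde's determinant, there are at least $k+1$ pairs $(\nu,n)$ with $\nu n=x$ and $c(\nu,n)\neq0$.

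If $\nu'\equiv\pm\nu$, then $c(\nu',n)$ and $c(\nu,n)$ have the same absolute value. By the minimality of $x$, the sets $J_\nu:=\{j:a_j\equiv\pm\nu\}$ belonging to our pairs are therefore disjoint. They are also nonempty. If $J_\nu=\{j\}$, then $c(\nu,1)$ is either $\pm\e(\pm b_j)$, or $2i\sin(2\pi b_j)$ with $2a_j\in\Z$ and hence $2b_j\notin\Z$. So $c(\nu,1)\ne0$, which forces $n=1$. Thus at most one of the sets has a single element, and $M\ge2k+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{productthm}]
Let $P$ have degree $k$ in $H_l$, and put $F:=PA_l^{\alpha,\beta}$. Then
\begin{equation}\label{levell}
\begin{split}
F(u+1)&=(-1)^l\e(\alpha)F(u),\\
F(u+\tau)&=(-1)^l\e(-\beta)q^{l/2}z^lF(u)+z^{\alpha+l/2}\sum_{j=0}^{l-1}c_j(\tau)z^j
\end{split}
\end{equation}
for some functions $c_j$. For $P=1$ this follows by shifting $n$. The general case follows because $H_l$ commutes with $F\mapsto q^{-l/2}z^{-l}F(u+\tau)$. The principal part of $A_l^{\alpha,\beta}$ at $0$ is $-1/(2\pi iu)$. Hence that of $F$ is odd, and the poles of $F$ are the points of $\Z\tau+\Z$, each of order $2k+1$.

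Suppose that $F$ is a theta product. Then
\[
F=c(\tau)\,\e(\kappa u)\,\vartheta(u)^{-2k-1}\prod_{j=1}^M\vartheta(u+a_j\tau+b_j)
\]
with $(a_j,b_j)\notin\Z^2$. Here $F(u+\tau)/F(u)$ is a multiple of $z^{2k+1-M}$. By \eqref{levell} it agrees with $(-1)^l\e(-\beta)q^{l/2}z^l$ at every pole $u=n\tau$, and hence identically. Comparing the factors for all $\tau$, and using the first line of \eqref{levell}, we get
\[
M=2k+1-l\le2k,\qquad\kappa=\sum a_j\equiv\alpha,\qquad\sum b_j\equiv\beta\pmod1.
\]
So $F=cG/\vartheta^{2k+1}$ with $G=\prod\vartheta_{a_j,b_j}$. As the principal part of $F$ is odd, $G(u)-G(-u)=O(u^{2k+1})$. Lemma \ref{evenlemma} shows that $F$ has the stated form.

Conversely, a function $\varphi$ of the form \eqref{product} is odd and satisfies \eqref{levell} with all $c_j=0$. The principal part of $H_l^jA_l^{\alpha,\beta}$ is odd of exact order $2j+1$. So we can choose $P$ such that $\psi:=PA_l^{\alpha,\beta}-\varphi$ is regular at $0$. By \eqref{levell}, $\psi$ is entire and has an expansion $z^{\alpha+l/2}\sum_n\psi_nz^n$, in which $q^n\psi_n=C\psi_{n-l}$ for $n<0$ and for $n\ge l$, with $C\ne0$ independent of $n$. A nonzero $\psi_n$ would force the coefficients to grow faster than exponentially, as $n\to\infty$ or as $n\to-\infty$. Thus $\psi=0$.

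Finally, the sum of a multiset which is invariant under negation has order at most two. Conversely, each point of order at most two is a sum of an even number, and also of an odd number, of points of order two. This proves the last assertion.
\end{proof}

\end{document}
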